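\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\bZ}{\mathbb{Z}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem*{question}{Question}

\begin{document}
\title{A short determinant argument for the growth rate of canonical groups of spherical triangulations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
A face 2-coloured triangulation of the sphere determines a finite abelian group, its canonical group. Write $m_t$ for the largest order of this group among simple triangulations with $t$ faces of each colour. McCourt's main theorem states that $\limsup_{t\to\infty}(m_t)^{1/t}<6^{1/5}$. We prove the stronger statement $m_t\leq 2^{t/2}$ by a short induction on determinants, which needs no digraphs, no probability and no analysis of degree sequences.

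McCourt's paper also states the lower bound $(27/2)^{1/8}=1.384\ldots$. We show that its proof is in error and that the triangulations used there grow at a smaller rate. We prove a lower bound of $1.381$ in its place.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Let $\cG$ be a triangulation of the sphere whose faces are coloured black and white, with the two faces at each edge coloured differently. Write $G$ for its graph, $V$ for its vertex set and $t$ for the number of faces of each colour. We call $\cG$ \textit{simple} when $G$ is simple. By a theorem of Heawood \cite{Hea}, $G$ has a proper vertex 3-colouring. We fix one, with classes $R$, $C$ and $S$, so every face has one vertex in each class.

Let $\cA_W$ be the quotient of the free abelian group $\bZ^V$ by the elements $r+c+s$, where $\{r,c,s\}$ runs over the vertex sets of the white faces. Then
$$\cA_W\cong\bZ\oplus\bZ\oplus\cC$$
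with $\cC$ finite, and the black faces give an isomorphic group \cite{BM,CW}. The torsion subgroup $\cC$ is the \textit{canonical group} of $\cG$. Our subject is the following problem.

\begin{question}[Blackburn \& McCourt, \cite{BM}]
Write $m_t$ for the largest value of $|\cC|$ among simple face 2-coloured spherical triangulations with $t$ white faces. How large is $\limsup_{t\to\infty}(m_t)^{1/t}$?
\end{question}

The upper bounds $6^{1/3}$ and $e^{1/e}$ come from work of Cavenagh and Wanless \cite{CW} and of Dr\'apal and Kepka \cite{DK}, respectively. The best upper bound that we know of in the literature is $6^{1/5}=1.430\ldots$, the main theorem of McCourt \cite[Theorem 3.2]{McC}. From below, Blackburn and McCourt \cite{BM} obtained $1.201$, Grubman and Wanless \cite{GW} obtained $5123^{1/30}=1.329\ldots$, and \cite[Theorem 4.1]{McC} states $(27/2)^{1/8}=1.384\ldots$.

In Section \ref{sec:upper} we prove McCourt's upper bound with the better constant $\sqrt2=1.414\ldots$. The whole argument is Lemma \ref{lem:det} together with the fact about Smith normal form recalled in Section \ref{sec:background}.

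Section \ref{sec:lower} deals with the lower bound and is independent of Section \ref{sec:upper}. We do \emph{not} recover the constant $(27/2)^{1/8}$. The count on which it rests fails at its first application, and we prove that the family constructed in \cite{McC} does not attain this rate. What we establish is
$$1.381<\limsup_{t\to\infty}\,(m_t)^{1/t}\leq\sqrt2.$$

\section{Background and motivation}
\label{sec:background}

\subsection{Presentation matrices}

The \textit{presentation matrix} $M$ of $\cG$ is the $(0,1)$-matrix with a row for each white face and a column for each vertex, in which the ones record incidences. Thus $\cA_W$ is the quotient of $\bZ^V$ by the rows of $M$. We use a standard consequence of Smith normal form: if an integer matrix has rank $\rho\geq1$, then the torsion subgroup of the abelian group that it presents has order equal to the greatest common divisor of its $\rho\times\rho$ minors. In particular,
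\begin{equation}
\label{eq:minor}
|\cC|\leq|\det N|\quad\text{for some square submatrix $N$ of $M$.}
\end{equation}

Call a $(0,1)$-matrix \textit{tripartite} if its columns can be divided into three classes, possibly empty, so that each row has at most one $1$ in each class. The classes $R$, $C$ and $S$ show that $M$ is tripartite. The property is preserved by passing to a submatrix. It is also preserved by replacing two columns of the same class by their sum, since no row has a $1$ in both.

\subsection{Earlier methods}

The proof in \cite{McC} identifies $|\cC|$ with the number of spanning arborescences in each of three digraphs introduced by Tutte \cite{Tutte}. It estimates these numbers by Janson's form of Suen's inequality, and then optimises over the degree distribution of $G$. We work with $M$ directly, as in the older papers \cite{CW,DK}.

Expanding along a sparse row or column is a familiar way to bound determinants by induction; see Bruhn and Rautenbach \cite[Proposition 5]{BR} for $(0,1)$-matrices with at most two ones in each row. Our inductive step is a form of deletion and contraction. In a triangulation it amounts to removing a vertex of degree four and identifying either pair of opposite neighbours, and reductions at such vertices are well known from the generation of Eulerian triangulations \cite{Bat}. The point of the present argument is that tripartite matrices are closed under this step and always admit it, so the surface can be forgotten.

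\section{Improving the upper bound}
\label{sec:upper}

\begin{lemma}
\label{lem:det}
Every tripartite $n\times n$ matrix $N$ satisfies $|\det N|\leq 2^{n/2}$.
\end{lemma}

\begin{proof}
We use induction on $n$. For $n\leq2$ the determinant is $0$ or $\pm1$, so let $n\geq3$ and assume that $\det N\neq0$.

If every row had three ones, then the columns in each of the three classes would sum to the all-ones vector, and $N$ would be singular. So $N$ has fewer than $3n$ ones, and some column $v$ contains just one or two of them. If it contains one, expanding along $v$ gives $|\det N|\leq2^{(n-1)/2}$.

Suppose that $v$ has two ones. Subtract one of the corresponding rows from the other, and expand along $v$. This gives
$$|\det N|=\left|\det\begin{pmatrix}z\\N_0\end{pmatrix}\right|,$$
where $z$ is the difference of the two rows with column $v$ omitted, and $N_0$ is the tripartite $(n-2)\times(n-1)$ matrix left when both rows and column $v$ are deleted from $N$.

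In the class of $v$, both rows had their only $1$ at $v$. Hence $z=x+y$, where $x$ and $y$ are the parts of $z$ in the other two classes, and
$$|\det N|\leq\left|\det\begin{pmatrix}x\\N_0\end{pmatrix}\right|+\left|\det\begin{pmatrix}y\\N_0\end{pmatrix}\right|.$$
Write $e_a$ for the unit vector of column $a$. The vector $x$ is $0$, or $\pm e_a$, or $e_a-e_b$ with $a$ and $b$ distinct columns of one class. If $x=0$, the first determinant vanishes. If $x=e_a-e_b$, add column $a$ to column $b$, which turns $x$ into $e_a$. In both non-zero cases we can now expand along the top row. What remains is $N_0$ with column $a$ deleted, or $N_0$ with columns $a$ and $b$ replaced by their sum. Either matrix is tripartite of order $n-2$, so the first term is at most $2^{(n-2)/2}$. The same holds for $y$, and $|\det N|\leq2\cdot2^{(n-2)/2}=2^{n/2}$.
\end{proof}

\begin{theorem}
\label{thm:upper}
The canonical group of a face 2-coloured spherical triangulation with $t$ faces of each colour has order at most $2^{t/2}$. Consequently
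$$\limsup_{t\to\infty}\,(m_t)^{1/t}\leq\sqrt2<6^{1/5}.$$
\end{theorem}

\begin{proof}
The matrix $N$ in (\ref{eq:minor}) is tripartite and has at most $t$ rows, so Lemma \ref{lem:det} gives $|\cC|\leq2^{t/2}$. The last inequality is $2^5<6^2$.
\end{proof}

The triangulation need not be simple, and the sphere was used only to supply the vertex 3-colouring. The same proof therefore bounds by $2^{t/2}$ the order of the torsion subgroup of the abelian group presented by any partial latin square with $t$ entries.

\section{Correcting the lower bound}
\label{sec:lower}

In this section all triangulations are simple and have at least four vertices.

\subsection{Canonical groups and closed walks}

Let $H$ be the plane bipartite graph obtained by deleting $R$ from $G$. Its faces are discs, one around each vertex of $R$, so it is connected. An edge $e$ of $H$ lies in one black and one white face of $\cG$; call their third vertices $b(e)$ and $w(e)$. Tutte's digraph $D$ has vertex set $R$ and an arc from $b(e)$ to $w(e)$ for each $e$. The in-degree and out-degree of $r$ both equal $d_r=\frac12\deg_G(r)$, and $\sum_{r\in R} d_r=t$.

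Let $A$ be the adjacency matrix of $D$ and put $L=\operatorname{diag}(d_r)-A$. Fix $r_0\in R$ and let $L'$ be $L$ without row and column $r_0$. Let $P$ be the matrix with entries $A_{rr'}/d_r$ for $r,r'\neq r_0$. Then $(P^k)_{rr}$ is the probability that a random walk on $D$ from $r$ is back at $r$ after $k$ steps without having met $r_0$.

The next lemma combines two known facts: the description of $\cC$ by $L'$ from \cite[Section 4]{BM}, and the expansion of a Laplacian determinant in closed walks (see, for example, \cite{Lyons}). We include a proof.

\begin{lemma}
\label{lem:walks}
We have $|\cC|=\det L'$ and
\begin{equation}
\label{eq:walks}
\ln|\cC|=\sum_{r\in R\setminus\{r_0\}}\left(\ln d_r-\sum_{k\geq1}\frac{(P^k)_{rr}}{k}\right).
\end{equation}
\end{lemma}

\begin{proof}
The defining relators of $\cA_W$ are $w(e)+c+s$, one for each edge $e=cs$ of $H$. Direct these edges from $C$ to $S$. A combination of the relators with integer coefficients $k_e$ lies in $\bZ^R$ exactly when the $k_e$ sum to zero at every vertex of $H$, that is, when they form a circulation. The integer circulations of a plane graph are generated by its face boundaries. Around $r\in R$ the directions of the edges and the colours of the triangles both alternate. So, up to sign, the boundary of the face containing $r$ has coefficient $1$ where $w(e)=r$ and $-1$ where $b(e)=r$. It yields the relator $d_r r-\sum_{b(e)=r}w(e)$, which is row $r$ of $L$.

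Hence $L$ presents the subgroup of $\cA_W$ generated by $R$. The quotient by this subgroup is generated by $C\cup S$, with $c+s=0$ on each edge of $H$. It is isomorphic to $\bZ$, as $H$ is connected and bipartite, so it splits off as a direct summand. All row and column sums of $L$ vanish, so row and column $r_0$ can be cleared by adding the others to them. Thus $\cA_W$ is the direct sum of $\bZ^2$ and the group presented by $L'$. Since $\cA_W$ has free rank two, $L'$ is non-singular and $|\cC|=|\det L'|$.

Now $L'=\operatorname{diag}(d_r)_{r\neq r_0}(I-P)$, where $P$ is non-negative with row sums at most $1$. By the Perron--Frobenius theorem the spectral radius of $P$ is an eigenvalue. It is at most $1$, and it is not $1$ because $L'$ is non-singular. Therefore $\det(I-P)=\exp(-\sum_{k\geq1}\operatorname{tr}(P^k)/k)$, and both claims follow.
\end{proof}

\subsection{The triangular lattice}

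Let $\cT$ be the tiling of the plane by unit equilateral triangles, with its face 2-colouring and vertex 3-colouring. In the digraph of $\cT$, the arcs leaving any vertex are given by the same three vectors, which have length $\sqrt3$ and sum to zero. A walk is closed exactly when it uses the three vectors equally often. So a random walk can return only after a multiple of three steps, and it is at its starting point after $3j$ steps with probability
$$q_j=\frac{(3j)!}{(j!)^3\,27^j}.$$
Define $\lambda$ by
$$3\ln\lambda=\ln3-\sum_{j\geq1}\frac{q_j}{3j}.$$
This is the growth constant familiar from dimers on the honeycomb lattice \cite{Kas}, but we need only a numerical estimate. The sequence $jq_j$ increases, since consecutive terms have ratio $1+2/(9j^2+9j)$, and by Stirling's formula its limit is $\sqrt3/(2\pi)$. Hence $0.2656<jq_j<0.2757$ for $j\geq6$. As $\sum_{j\leq5}q_j/j=0.33924\ldots$ and $\sum_{j\geq6}j^{-2}=0.18132\ldots$, we get $0.3873<\sum_{j\geq1}q_j/j<0.3893$. It follows that
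$$1.381<\lambda<1.382.$$

\begin{theorem}
\label{thm:lower}
We have $\limsup_{t\to\infty}\,(m_t)^{1/t}\geq\lambda$.
\end{theorem}

\begin{proof}
The hexagons formed by the six triangles around each vertex of $R$ tile the plane. Take an $n\times n$ rhombus of these hexagons. It is a disc whose boundary cycle has length $O(n)$ and alternates between $C$ and $S$. Join a new vertex $r_0\in R$ to every boundary vertex. The result is a simple, properly vertex 3-coloured triangulation of the sphere. The face colouring of the disc extends to it: colour each face according to whether $R$, $C$, $S$ appear on it clockwise or anticlockwise. It has $t=3n^2+O(n)$ faces of each colour.

Each of the $n^2$ vertices $r\neq r_0$ of $D$ has $d_r=3$, and each closed walk avoiding $r_0$ is a closed walk in the digraph of $\cT$. So $(P^{3j})_{rr}\leq q_j$, while $(P^k)_{rr}=0$ if $3\nmid k$. By (\ref{eq:walks}), $|\cC|\geq\lambda^{3n^2}$. Let $n\to\infty$.
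\end{proof}

\subsection{The constant $(27/2)^{1/8}$}

The construction in \cite[Section 4]{McC} repeatedly places a new vertex $u$ inside a face of $D$ bounded by a directed 4-cycle, and joins $u$ to each vertex of the cycle by an arc in each direction. Each step adds $8$ to $t$. The proof of \cite[Lemma 4.1]{McC} asserts that it multiplies $|\cC|$ by at least $27/2$.

The starting digraph \cite[Figure 3]{McC} is a directed 4-cycle whose vertices are joined in both directions to $r_0$. Let $Q$ be the permutation matrix of the cycle and let $\mathbf1$ be the all-ones column. By Lemma \ref{lem:walks}, the orders of $\cC$ before and after the first step are
$$\det(2I-Q)=15\qquad\text{and}\qquad
\det\begin{pmatrix}3I-Q&-\mathbf1\\-\mathbf1^{T}&4\end{pmatrix}=80\,(4-2)=160.$$
But $160<15\cdot27/2$. The error is in the count of arborescences. There $u$ is given a parent $v$, and some other vertices of the cycle are made children of $u$. If $v$ was a descendant of one of these vertices, the result contains a directed cycle and is not an arborescence.

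The next result shows that the shortfall persists in the limit.

\begin{proposition}
\label{prop:flat}
Consider a sequence of simple face 2-coloured spherical triangulations with $t\to\infty$, in which both the maximum degree and the number of vertices of degree other than six are bounded. Along this sequence, $\limsup|\cC|^{1/t}\leq\lambda$.
\end{proposition}

\begin{proof}
Fix a positive integer $K$ and make every face a unit equilateral triangle. Mark $r_0$ and all vertices of degree other than six; the surface is flat away from the marked vertices. By the hypotheses, all but $O_K(1)$ vertices $r\in R$ are at distance more than $6K$ from every marked vertex.

For such an $r$, identify the six faces around $r$ with the six faces around a vertex $o$ of $\cT$, respecting colours. Extending along geodesics gives a local isometry from the disc of radius $6K$ about $o$ into the surface. It avoids the marked vertices and respects the triangles and their colours. It therefore takes closed walks at $o$ of length at most $3K$, in the digraph of $\cT$, to closed walks at $r$ in $D$ through unmarked vertices. Distinct walks have distinct images, because the three arcs leaving a vertex do. Hence $(P^{3j})_{rr}\geq q_j$ for $j\leq K$.

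Discarding all other return probabilities in (\ref{eq:walks}) gives
$$\ln|\cC|\leq|R|\left(\ln3-\sum_{j=1}^{K}\frac{q_j}{3j}\right)+O_K(1).$$
Since $t=3|R|+O(1)$, the result follows on letting $t\to\infty$ and then $K\to\infty$.
\end{proof}

The starting triangulation in \cite{McC} has two vertices of degree eight and eight of degree four, and all its other vertices have degree six. Each step replaces a vertex of degree eight by a new one, raises four degrees from four to six, and adds four vertices of degree four and four of degree six. So there are always exactly ten vertices of degree other than six, and the maximum degree is eight. By Proposition \ref{prop:flat} the family has growth rate at most $\lambda<1.382<(27/2)^{1/8}$.

Proposition \ref{prop:flat} also applies to near-homogeneous triangulations, in which six vertices have degree four and the rest have degree six. It thus lowers the bound $1.4071$ of \cite[Theorem 3.3]{McC} to $\lambda$.

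We have not excluded the possibility that some other family attains $(27/2)^{1/8}$. We expect that none does, and that the answer to the question of Blackburn and McCourt is $\lambda$.

\end{document}
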